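\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Hbar}{\overline{\mathcal{H}}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}

\begin{document}

\title{The decay of Hecke eigenvalues for curves of higher genus}
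\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the eigenvalues of a Hecke operator decay in the analytic Langlands correspondence for $PGL_2$ over $\C$.
For a general pointed curve $(X,x)$ of genus $g\geq 3$, the $j$-th largest eigenvalue of $|H_x|$ has order exactly $j^{-1/p_g}$, where $p_g=3g^2-3g+1$.
Thus $H_x$ lies in the $p$-th Schatten class if and only if $p>p_g$.
For general pointed curves of every genus $g\geq 2$ we also decide which monomials in Hecke operators are Hilbert--Schmidt.
The proofs express Hilbert--Schmidt norms as integrals of volumes of Prym varieties, and find the singularities of these integrals on spaces of admissible covers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The analytic Langlands correspondence of Etingof, Frenkel and Kazhdan is a spectral theory for moduli spaces of bundles on a curve over a local field \cite{EFK}.
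For a complex curve $X$ and the group $PGL_2$, it concerns commuting self-adjoint operators $H_x$, one for each point $x\in X$, which act on square-integrable half-densities on the moduli space.
The operator $H_x$ integrates a half-density over the Hecke modifications of a bundle at $x$.
Such operators go back to Braverman and Kazhdan \cite{BK} and to Kontsevich \cite{Kontsevich}.
Their compactness was conjectured in \cite{EFK}, proved for $\PP^1$ with parabolic points in \cite{EFK-P1}, and recently proved for $PGL_2$ in all genera in \cite{Compactness}.

Compactness says that the eigenvalues tend to zero, but gives no rate.
The rate decides which products of Hecke operators have a trace, and so where a trace formula can hold.
Kontsevich conjectured that averages over sufficiently many points are Hilbert--Schmidt (see \cite[Section 1.2]{EFK}).
For $\PP^1$ with parabolic points, Etingof, Frenkel and Kazhdan introduced the exponent of convergence of $\tr|H_x|^p$, and showed that it is finite and at least twice the dimension of the moduli space \cite[Lemma 3.22, Proposition 3.23]{EFK-P1}.
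To our knowledge its value has not been found for any curve of genus at least two.

We find this exponent for a general pointed curve, together with the exact order of decay.
Put
\[
p_g=3g^2-3g+1 .
\]

\begin{theorem}
\label{thm:decay}
Let $(X,x)$ be a general pointed curve of genus $g\geq3$.
Let $\mathbf{n}(r)$ be the number of eigenvalues of $H_x$ of absolute value at least $r$, counted with multiplicity.
Then
\[
\mathbf{n}(r)\asymp r^{-p_g}\qquad (r\to0).
\]
In particular, $\tr|H_x|^p<\infty$ if and only if $p>p_g$.
\end{theorem}

The exponent is thus quadratic in the dimension $3g-3$ of the moduli space.
Products at distinct points decay much faster than powers at one point, and our second result measures the difference.
For positive integers $e$ and $m$, put
\[
c(e)=\left\lfloor \frac{3e(e-2)}{4}\right\rfloor,\qquad
w(m,e)=\frac{2m+c(e)}{e},\qquad
w(m)=\min_{e\geq1}w(m,e).
\]

\begin{theorem}
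\label{thm:HS}
Fix $g\geq2$ and positive integers $m_1,\dots,m_n$, and let $(X,x_1,\dots,x_n)$ be a general pointed curve of genus $g$.
The operator $H_{x_1}^{m_1}\cdots H_{x_n}^{m_n}$ is Hilbert--Schmidt if and only if
\[
w(m_1)+\dots+w(m_n)>3g-3 .
\]
\end{theorem}

\begin{example}
The first values of $w$ are $1,\,2,\,8/3,\,10/3,\,4,\,9/2$.
A product of $m$ Hecke operators at distinct general points is Hilbert--Schmidt exactly when $m\geq3g-2$.
The power $H_x^m$ is Hilbert--Schmidt exactly when $2m>p_g$.
\end{example}

Hilbert--Schmidt norms only see even exponents, and $p_g$ is odd.
To reach $p_g$ we let the points collide.
Choose a coordinate centered at $x$, and use it to name the points near $x$.
We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\begin{theorem}
\label{thm:collide}
Let $(X,x)$ be general, let $3g-2\leq m<p_g/2$, and let $y_1,\dots,y_m\in\C$ be general.
Then
\[
\|H_{ry_1}\cdots H_{ry_m}\|_2^2\asymp|r|^{2m-p_g}\qquad(r\to0).
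\]
\end{theorem}

The argument has three steps.
First, the square of a Hilbert--Schmidt norm is the volume of a moduli space of pairs of sequences of Hecke modifications with the same endpoints.
This is a space of group-valued Higgs bundles, and it is fibered in Prym varieties.
Such spaces were studied by Hurtubise and Markman \cite{Hurtubise-Markman}, and Frenkel and Ng\^o used them for the trace formula over finite fields \cite{Frenkel-Ngo}.
The idea of passing to a product long enough to have an integral kernel is from \cite{EFK-P1}, and is also used in \cite{Compactness}.
Second, we compactify the base of the fibration by admissible covers.
We compute the order of the integrand along every boundary divisor, by a Riemann--Roch calculation in the style of Cornalba and Harris \cite{Cornalba-Harris}.
This proves Theorems \ref{thm:HS} and \ref{thm:collide}.
Third, we show that all eigenvalues, as functions of $x$, share one Lipschitz constant.
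Theorem \ref{thm:decay} then follows from Theorem \ref{thm:collide}.

We do not treat special curves, special points or other local fields.
In genus two no integer $m$ satisfies the hypothesis of Theorem \ref{thm:collide}, and we only obtain that the exponent lies between $6$ and $8$.
We expect the following:

\begin{conjecture}
Theorem \ref{thm:decay} also holds for $g=2$, where $p_g=7$.
\end{conjecture}

Section \ref{sec:terminology} fixes conventions.
Section \ref{sec:hecke} proves the integral formula for the norm, and Section \ref{sec:covers} computes the orders of its integrand.
Theorems \ref{thm:HS} and \ref{thm:collide} are proved in Section \ref{sec:norms}, and Theorem \ref{thm:decay} in Section \ref{sec:eigenvalues}.
Appendix \ref{sec:degenerations} collects two facts about degenerating families.

\section{Terminology}
\label{sec:terminology}

Throughout, $X$ is a smooth connected projective complex curve of genus $g\geq2$, and $\gamma=g-1$.
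\emph{General} means outside a proper Zariski closed subset of the relevant moduli space.
We write $A\asymp B$ if $A/B$ lies between two positive constants.

The letter $\eta$ denotes a line bundle on $X$ with a fixed isomorphism $\eta^2\cong\calO$.
For an effective divisor $D$, we regard a section $a$ of $\eta(D)$ as a meromorphic section of $\eta$.
Thus $a^2$ is a meromorphic function, and the function $1$ is a section of $\eta(D)^2$.

We will need some arithmetic of the function $w$.

\begin{lemma}
\label{lem:w}
\begin{enumerate}
\item For $e\geq1$ we have $c(e)-3\gamma e\geq-p_g$, with equality exactly for $e=2g-1$.
\item We have $w(m)\leq m$.
\item If $\sum m_i\geq3g-2$ and $\sum w(m_i)\leq3\gamma$, then there are integers $1\leq e_i\leq m_i$ with $\sum e_i\geq g+1$ and $\sum w(m_i,e_i)\leq3\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference $d(e)=c(e+1)-c(e)=\lceil3e/2\rceil-1$ is increasing.
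Part (1) follows from $d(2\gamma)=3\gamma-1$, $d(2\gamma+1)=3\gamma+1$ and $c(2\gamma+1)=3\gamma^2-1$.
Part (2) holds because $w(m,2)=m$.

For (3), note that $w(m,e+1)$ is a weighted mean of $w(m,e)$ and $d(e)$.
Let $e(m)$ be the first $e$ with $w(m,e)\leq d(e)$.
Then the minimum $w(m)$ is attained at $e(m)$, and $w(m,e)\leq d(e)\leq3e/2$ for all $e\geq e(m)$.
One checks that $w(m,m)\leq d(m)$, so $e(m)\leq m$, and that $e(m)\leq2$ forces $e(m)=m$.
Start with $e_i=e(m_i)$.
If $\sum e_i\geq g+1$ we are done.
Otherwise $g\geq3$, since for $g=2$ we would get $\sum m_i\leq2$.
Raise the $e_i$, keeping $e_i\leq m_i$, until their sum is $g+1$.
Then $\sum w(m_i,e_i)\leq3(g+1)/2\leq3\gamma$.
\end{proof}

\section{Hecke operators and spectral curves}
\label{sec:hecke}

\subsection{Hecke operators at a single point}

Let $\Bun$ be the stack of $\PP^1$-bundles on $X$.
It has two components, and regular functions on each are constant.
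Let $B$ be the moduli space of stable $\PP^1$-bundles without automorphisms, and let $L^2(B)$ be the Hilbert space of square-integrable sections of the half-density bundle $|K_B|$.

Let $Z$ be the stack of triples $(P,x,\ell)$ with $P\in\Bun$, $x\in X$ and $\ell\in P_x$.
Write $P=\PP(E)$, and let $E_1\subset E$ be the sheaf of sections whose value at $x$ lies in $\ell$.
The maps $q_1,q_2:Z\to\Bun$ send the triple to $\PP(E)$ and $\PP(E_1)$.

\begin{theorem}[{Beilinson--Drinfeld; see \cite[Theorem 1.1]{EFK}}]
The line bundle
$K_{Z/X}^2\otimes q_1^*K_{\Bun}^{-1}\otimes q_2^*K_{\Bun}^{-1}\otimes K_X^{-1}$
on $Z$ has a nowhere vanishing section $\vartheta$.
\end{theorem}

This section is unique up to a constant on each component.
We take it to be invariant under the involution of $Z$ that exchanges $q_1$ and $q_2$.

\begin{definition}
Given a coordinate at $x$, the \emph{Hecke operator} $H_x$ is defined by
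\begin{equation}
\label{eq:hecke}
\langle H_x\psi,\psi'\rangle=\int_{Z_x}|\vartheta|\,q_1^*\psi\,\overline{q_2^*\psi'} .
\end{equation}
Under a change of coordinate, $H_x$ transforms as a section of $|K_X|^{-1}$.
\end{definition}

\begin{theorem}[{\cite[Theorem A]{Compactness}}]
\label{thm:compact}
For every $x\in X$, the operator $H_x$ on $L^2(B)$ is compact.
\end{theorem}

The operator $H_x$ is self-adjoint, and it exchanges the two components of $B$.

\subsection{Products of Hecke operators}

For $\mathbf x\in X^m$, let $D$ be the sum of the entries of $\mathbf x$, which need not be distinct.
Let $Z_D$ be the stack of $\PP^1$-bundles with a section over the subscheme $D$.
Such a section of $\PP(E)$ is a subsheaf $E_1\subset E$ with $E/E_1\cong\calO_D$.
Filtering $E/E_1$ by the partial sums of $D$ identifies $Z_D$ with a dense open part of the stack of sequences of Hecke modifications at the entries of $\mathbf x$.
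For distinct points this is the usual description of such sequences by tuples of lines; see for instance \cite{Boozer}.

The stacks $Z_D$ form a smooth family $Z_m\to X^m$, with maps $q_1,q_2$ to $\Bun$ defined as before.
Multiplying $m$ copies of $\vartheta$ gives a nowhere vanishing section $\vartheta_m$ of
\[
K_{Z_m/X^m}^2\otimes q_1^*K_{\Bun}^{-1}\otimes q_2^*K_{\Bun}^{-1}\otimes(K_X^{-1})^{\boxtimes m}.
\]
By Fubini's theorem, the product $H_D$ of the $m$ Hecke operators is given by \eqref{eq:hecke} with $Z_D$ and $\vartheta_m$ in place of $Z_x$ and $\vartheta$.

\begin{lemma}
\label{lem:symmetric}
The section $\vartheta_2^2$ is invariant under exchanging the two points.
Hence the operators $H_x$ commute.
\end{lemma}

\begin{proof}
The exchange multiplies $\vartheta_2$ by an invertible function.
The smooth surjection $Z_2\to\Bun\times X^2$ has general fiber $\PP^1\times\PP^1$, so this function comes from $\Bun\times X^2$ and is locally constant.
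Since the exchange is an involution preserving each component, the constant is $\pm1$.
\end{proof}

\begin{lemma}
\label{lem:short}
If $1\leq m\leq3\gamma$, then $H_D$ is not Hilbert--Schmidt.
\end{lemma}

\begin{proof}
Suppose that $H_D$ has a square-integrable kernel.
Then under $q=(q_1,q_2)$ each component of $Z_D$ dominates a component of $B\times B$.
As $\dim Z_D=3\gamma+m$, we get $m=3\gamma$, and $q$ is generically \'etale.
So $\vartheta_m$ becomes a nonzero rational top form on $Z_D$.
The kernel is the sum of $|\vartheta_m|$ over the fibers of $q$, whence $\int_{Z_D}|\vartheta_m|^2\leq\|H_D\|_2^2$.
A square-integrable top form extends holomorphically to a smooth projective model.
This is impossible, because $Z_D$ is uniruled.
\end{proof}

From now on we assume $m\geq3g-2$.
In particular $m\geq2g$, so $\eta(D)$ is base point free, and
\[
h^0(\eta(D))=m-\gamma,\qquad h^0(K_X\otimes\eta(D))=m+\gamma .
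\]

\subsection{Pairs of Hecke modifications}

Fix a line bundle $\Lambda$ of each of the degrees $0$ and $1$.

\begin{definition}
Let $M_{\Lambda,\eta}$ be the stack of tuples $(E,E_1,E_2,\phi)$, where $E$ has a fixed isomorphism $\det E\cong\Lambda$, the subsheaves $E_1,E_2\subset E$ have quotient $\calO_D$, and $\phi:E_1\to E_2\otimes\eta$ is an isomorphism of determinant $1$.
\end{definition}

The disjoint union of these stacks is a finite \'etale cover of $Z_D\times_{\Bun\times\Bun}Z_D$, up to the automorphism $-1$ of $E$.
Its degree depends only on $g$.

Put $N=\eta(D)$.
We can regard $\phi$ as a section of $\End E\otimes N$ with $\det\phi=1$.
If this section is nowhere zero, then $E_1$ and $E_2$ are recovered from the kernel and image of $\phi|_D$.
Conversely, every nowhere zero section of determinant $1$ arises in this way, also in families.

The trace $a=\tr\phi\in H^0(N)$ defines a spectral curve
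\[
S_a=\{\zeta^2-a\zeta+1=0\}\subset\operatorname{Tot}(N),
\]
of arithmetic genus $2\gamma+m+1$.
For general $a$ it is a smooth connected double cover of $X$.
By \cite{BNR}, pairs $(E,\phi)$ with $\phi$ nowhere scalar correspond to line bundles on $S_a$.
If $S_a$ is integral, arbitrary pairs correspond to torsion-free sheaves of rank one.
So for smooth $S_a$ the pairs with determinant $\Lambda$ form a torsor under the Prym variety, which is connected of dimension $m+\gamma$.
These pairs make up an irreducible open substack $M^{\rm sm}_{\Lambda,\eta}$ of dimension $2m$.

\begin{lemma}
\label{lem:dimension}
Over the locus where $\PP(E)\in B$, the complement of $M^{\rm sm}_{\Lambda,\eta}$ has dimension less than $2m$.
\end{lemma}

\begin{proof}
Write $D=\sum m_ix_i$ with distinct $x_i$.
Let $D'=\sum m_i'x_i\leq D$ be the exact polar divisor of $\phi$, of degree $m'$.
In the tree of lattices at $x_i$, the vertices $E$ and $\phi^{-1}E$ are at distance $2m_i'$, and $E_1$ is at distance $m_i$ from both.
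So $E_1$ is $m_i-m_i'$ steps from their midpoint.
Given $(E,\phi)$, the choices of $E_1$ therefore have dimension at most $m-m'$, and $E_1$ determines $E_2$.
It remains to show that the pairs $(E,\phi)$ in question have dimension less than $m+m'$.

If $D'=0$, then $\phi=\pm1$ and the dimension is $3\gamma<m$.
Otherwise we form the spectral curve in $\eta(D')$, and there are three cases.

(1) The curve is integral.
Its compactified Jacobian has dimension equal to its arithmetic genus \cite{AIK}, so the pairs with given trace and determinant have dimension $m'+\gamma$.
The trace moves in dimension less than $m-\gamma$.
Indeed, either $D'<D$ and $h^0(\eta(D'))<h^0(\eta(D))$, or $D'=D$ and $S_a$ is singular.

(2) The curve has two distinct components $\zeta=\zeta_1$ and $\zeta=\zeta_2$.
Since $\zeta_1\zeta_2=1$, there are finitely many possibilities for $\zeta_1$ up to a scalar.
The bundle $E$ is obtained by gluing its two eigenline bundles along a subdivisor of the zeros of $\zeta_1-\zeta_2$.
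There are $g$ parameters for the line bundles and at most $m'$ for the gluing.
The total is at most $1+g+m'<m+m'$.

(3) The curve is nonreduced.
Then $\eta=\calO$ and $\phi\mp1$ is a nonzero nilpotent.
Let $L\subset E$ be its kernel, let $L'=E/L$, and put $e=\deg L'-\deg L>0$.
The induced map $L'\to L(D')$ has a divisor of degree $m'-e$, which determines $L$ up to finitely many choices.
Adding a scalar and the projectivized extension class, we get $(m'-e)+1+(e+\gamma-1)=m'+\gamma$ parameters.
\end{proof}

\subsection{A formula for the Hilbert--Schmidt norm}

Locally on $X^m$, choose a holomorphically varying volume element $da$ on $H^0(\eta(D))$ and a holomorphically varying basis $\alpha_1,\dots,\alpha_{m+\gamma}$ of $H^0(K_X\otimes\eta(D))$.
The forms $\alpha_j/\sqrt{a^2-4}$ are a basis of the anti-invariant holomorphic forms on $S_a$.

\begin{theorem}
\label{thm:trace}
There are continuous positive functions $C_\eta$ of $\mathbf x$, defined also where points coincide, such that
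\[
\|H_D\|_2^2=\sum_\eta C_\eta(\mathbf x)\int_{H^0(\eta(D))}
\det\left(i\int_X\frac{\alpha_j\wedge\overline{\alpha_k}}{|a^2-4|}\right)_{j,k}|da|^2 .
\]
Both sides may be infinite.
\end{theorem}

\begin{proof}
If the image of a component of $Z_D$ had codimension $k$ in $B\times B$, its fiber square would have dimension at least $2m+k$.
Lemma \ref{lem:dimension} gives $k=0$.
So $H_D$ has an integral kernel, obtained by integrating $|\vartheta_m|$ over the fibers of $q$.
Let $Z^\circ\subset Z_D$ be the dense open set on which $q$ is a submersion to $B\times B$, and let $M^\circ=Z^\circ\times_{B\times B}Z^\circ$.
The product $\Omega=\vartheta_m\boxtimes\vartheta_m$ is a section of $K_{M^\circ}^2$, and
\[
\|H_D\|_2^2=\int_{M^\circ}|\Omega| .
\]

Dominance of $q$ implies that $(E,E_1)$ is a general pair of bundles with determinants $\Lambda$ and $\Lambda(-D)$.
The pair $(E,E_1\otimes\eta)$ is then general too, so every $M_{\Lambda,\eta}$ meets the preimage of $M^\circ$.
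By Lemma \ref{lem:dimension}, our integral is a constant times the sum of the integrals of $|\Omega|$ over the $M^{\rm sm}_{\Lambda,\eta}$.

To identify $\Omega$, we let $\mathbf x$ vary.
Let $\calA\to X^m$ be the vector bundle with fibers $H^0(N)$, and let $\calP\to\calA$ be the stack of pairs $(E,\phi)$ with determinant $\Lambda$ and $\phi$ nowhere scalar.
This is a stack of line bundles on $S_a$ with fixed norm.
The direct image of $\calO_{S_a}$ is $\calO\oplus N^{-1}$, so $\calP$ is smooth over $\calA$ with relative cotangent space $H^0(K_X\otimes N)$.
In particular $\calP$ is smooth over $X^m$ of the expected dimension $2m$.
The fiber product is therefore transversal along $\calP$, and $\Omega$ is a nowhere vanishing section of $K^2_{\calP/X^m}$.

The square of $da\wedge\alpha_1\wedge\dots\wedge\alpha_{m+\gamma}$ is another such section.
The ratio of the two is constant on the general fiber over $\calA$, which is compact and connected.
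So it is an invertible function on the image of $\calP$.
This image contains every $a$ for which $S_a$ is integral.
The other $a$ form a set of dimension at most one in each fiber of $\calA$, and these fibers have dimension at least three.
Hence the ratio extends to an invertible function on $\calA$, which is algebraic on the fibers and so depends only on $\mathbf x$.

Finally, by the Riemann bilinear relations, the volume of the Prym variety with respect to $\alpha_1\wedge\dots\wedge\alpha_{m+\gamma}$ is a constant times the displayed determinant.
\end{proof}

\section{Admissible covers}
\label{sec:covers}

\subsection{Compactifying the space of traces}

Let $D=\sum_{i=1}^nm_ix_i$ with distinct $x_i$.
We study $a$ through the map $f=a^2:X\to\PP^1$.
The following consequence of the Riemann existence theorem will be used several times.

\begin{lemma}
\label{lem:count}
Consider an irreducible family of covers of $\PP^1$ with $b$ moduli.
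Suppose that each has at most $b$ ramification points, counted with multiplicity, outside the fibers over a fixed finite set.
Then the general member has exactly $b$ of them, they are simple, and their images are $b$ general points.
\end{lemma}

\begin{proof}
There are only finitely many covers of given degree with a given branch set.
\end{proof}

The data $(X,x_i,\eta,a)$ have $b=2\gamma+m+n$ moduli.
By the Riemann--Hurwitz formula, $f$ has at most $b$ ramification points away from $0$ and $\infty$, with equality only if $a$ has simple zeros.
So Lemma \ref{lem:count} applies.

\begin{definition}
Let $\calH$ be the Hurwitz stack of genus $g$ covers $f:X\to\PP^1$ with polar divisor $2\sum m_ix_i$, with $m$ double zeros, unramified over $4$, and with $b$ further distinct, simple, ordered branch points.
We call these branch points, and the ramification points over them, \emph{free}.
Let $\Hbar$ be the compactification by twisted admissible covers \cite{ACV,Harris-Mumford}.
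\end{definition}

By \cite{ACV}, the stack $\Hbar$ is smooth and proper, with normal crossings boundary.
The local branches of the boundary correspond to the nodes of the target.
The logarithmic tangent bundle is pulled back from $\Mbar_{0,b+3}$, and stabilizing the source gives a map $\Hbar\to\Mbar_{g,n}$.
The general fiber of this map compactifies, up to a finite cover, a dense open part of the domain of integration in Theorem \ref{thm:trace}.

The integrand is the squared Hodge norm of
\[
\sigma=da\otimes\bigwedge_j\frac{\alpha_j}{\sqrt{a^2-4}} .
\]
We view $\sigma$ as a meromorphic section of the relative logarithmic canonical bundle of $\Hbar\to\Mbar_{g,n}$, tensored with the determinant of the extended Hodge bundle of the Prym varieties (Theorem \ref{thm:hodge}).
This makes sense on local finite covers, so the orders of $\sigma$ are rational numbers.

\subsection{The order along a boundary divisor}

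Consider a disc $\Delta\to\Hbar$ with coordinate $\tau$.
Assume that the punctured disc maps to $\calH$ with $X$ constant, and that the target at $\tau=0$ has two components.
The points $x_i$ may move, and $da$ and the $\alpha_j$ are frames over the whole disc.
We allow finite base changes in $\tau$.

Write $\calX\to\calY$ for the family of covers, and let $\delta$ be the thickness of the node of $\calY$.
One component of the central target contains at least two of $0,4,\infty$.
We call it the \emph{main component}, and we call the other one the \emph{bubble}.
The \emph{type} of the degeneration is $0$, $4$ or $\infty$ if the bubble contains that point, and $*$ if it contains none of them.

The dual graph of the central source is a tree with root $X$.
We orient its edges away from the root, and attach to each edge the following data:
\begin{itemize}
\item the ramification index $e$ at the node, and the thickness $\ell=\delta/e$;
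\item the number $t=e$ if the edge points to a vertex over the bubble, and $t=-e$ otherwise;
\item the sum $k$ of the $m_i$ over the points $x_i$ beyond the edge;
\item the number $\iota$, equal to $1$ if $k=0$ and to $0$ otherwise.
\end{itemize}

Define functions on the vertices by
\[
U=R+\ord a,\qquad V=-\tfrac12\ord(f-4),
\]
where $\ord$ is the order of vanishing along the component, and $\tau^{-R}\partial_f$ generates $\omega_{\calY/\Delta}^{-1}$ along its image.
Thus $R=0$ over the main component.
Over the bubble, $R=\delta$ in type $\infty$ and $R=-\delta$ in the other types.
Both $U$ and $V$ vanish over the main component.
The next table gives their values over the bubble and defines a function $Q$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
\text{type} & * & 4 & 0 & \infty\\ \hline
U/\delta & -1 & -1 & -1/2 & 1/2\\
V/\delta & 0 & -1/2 & 0 & 1/2\\
Q(t) & t(t+1)/2 & c(-t)/2 & t(t+2)/8 & -t/2
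\end{array}
\]
Here $c$ is given by the same formula on all integers.
In types $0$ and $\infty$ every $e$ is even, since $f=a^2$.

\begin{definition}
The \emph{weight} of an edge is $(k+Q(t)-\iota)/e$.
\end{definition}

\begin{theorem}
\label{thm:order}
Let $U_0,V_0$ be the values of $U,V$ at the root.
Let $\nu=1$ in type $*$, and $\nu=0$ otherwise.
The order $\kappa$ of $\sigma$ at $\tau=0$ satisfies
\[
\frac{\kappa}{\delta}=\gamma\,\frac{U_0+V_0}{\delta}-\nu+(\text{sum of the weights of all edges}).
\]
\end{theorem}

\begin{proof}
We use the notation $M(\varphi)$ and $\vol(M,\varphi)$ of Lemma \ref{lem:tree}.
On a given edge, let $u,v$ be the slopes of $U,V$; these are $t$ times the entries of the table.
Let $\rho$ be the distance from the root, which has slope $1$.
Let $\mu$ be the order of vanishing of an equation of $D\subset X\times\Delta$, which has slope $k$.

(1) \emph{The factor $da$.}
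Let $Y\subset\calX$ be the reduced preimage of the section $0$.
The map $f$ is logarithmically \'etale at the nodes and over $0$ and $\infty$.
Its differential therefore gives an exact sequence
\[
0\to\omega_{\calX/\Delta}^{-1}\Big(-\sum x_i\Big)\to
f^*\big(\omega_{\calY/\Delta}^{-1}(-0-\infty)\big)(Y)\to\mathcal N\to0,
\]
where $\mathcal N$ is supported at the free ramification points.
The module $H^0(\mathcal N)$ is the sum of the tangent lines of $\calY/\Delta$ at the free branch points.
The map $\dot a\mapsto2a\dot a\,\partial_f$ identifies the middle term with $N(U-\mu)$.
For $\tau\neq0$, the cohomology sequence is the tangent sequence of $\calH\to\mathcal M_{g,n}$.

The determinant of the logarithmic tangent bundle of $\Hbar$ is
\[
\det H^0(\mathcal N)\otimes\det R\Gamma\big(\omega_{\calY/\Delta}^{-1}(-0-4-\infty)\big)^{-1}.
\]
Apply Lemma \ref{lem:tree} to $\calY$, with the main component as root.
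The bundle in the second factor is a twist of $T_{\PP^1}(-0-4-\infty)$ by a function of slope $-\nu$, so this factor contributes $\nu\delta$ to the volume.

The determinant of the logarithmic tangent bundle of $\Mbar_{g,n}$ is $\det R\Gamma(\omega^{-1}(-\sum x_i))^{-1}$, computed on the stable model.
On an edge with $n'$ marked points beyond it, $\omega^{-1}_{\calX/\Delta}(-\sum x_i)$ is a twist of $T_X(-\sum x_i)$ of slope $n'-1$.
The pullback from the stable model has the same slopes, except that it has slope $0$ where $n'=0$.

So the relative logarithmic tangent determinant has volume $\vol(N,U-\mu)+\sum\iota\ell+\nu\delta$ with respect to the dual of $da$.
That is,
\[
\ord da=-(m-\gamma)U_0+\sum\ell\left(\binom{u-k}{2}-\iota\right)-\nu\delta .
\]

(2) \emph{The Prym factor.}
After a base change, $V$ is an integer at every vertex.
The double cover of $\calX$ with general fiber $S_a$ is then a family of nodal curves.
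On the minimal resolution $\calX'$ of $\calX$, extend $V$ linearly along the exceptional chains.
The double cover of $\calX'$ is branched along the sections over $4$ and along the components on which $V$ is not an integer.
These curves are disjoint, so this cover is smooth, and it resolves the rational singularities of the nodal family.
We may use it to compute the Hodge bundle.

The anti-invariant part of its relative canonical sheaf is $(K_X\otimes N)(\rho+\lceil V\rceil-\mu)$, and this part has no $H^1$.
If $v$ is not an integer, the slopes of $\lceil V\rceil$ alternate between $v\pm\frac12$.
Put $\epsilon=1$ in that case, and $\epsilon=0$ otherwise.
By Lemma \ref{lem:tree}, the Prym factor has order
\[
(m+\gamma)V_0-\sum\ell\left(\binom{v+1-k}{2}+\frac\epsilon8\right).
\]

(3) \emph{The sum.}
In each of the four types,
\[
\binom{u-k}{2}-\binom{v+1-k}{2}-\frac\epsilon8
=\frac{(u+v-2k)(u-v-1)}{2}-\frac\epsilon8
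=Q(t)+k-k(u-v).
\]
Each $x_i$ lies over the component containing $\infty$, where $U=V$.
Summing along the paths from the root to the $x_i$ gives $\sum\ell k(u-v)=-m(U_0-V_0)$.
So the multiples of $m$ cancel when we add the two orders, and the stated formula remains.
\end{proof}

\subsection{Leaves and links}

\begin{definition}
A vertex is \emph{polar} if it lies over the component containing $\infty$.
A nonpolar vertex other than the root is a \emph{leaf} if it has one edge, and a \emph{link} if it has two.
Its \emph{weight} is the sum of the weights of its edges.
\end{definition}

A vertex is polar if and only if it carries some $x_i$.
Every edge has exactly one polar end.
It follows that the edges with $k=0$ are precisely the edges of leaves.

\begin{lemma}
\label{lem:weights}
Links have positive weight.
Leaves have nonnegative weight, which is zero only if they carry no free ramification point.
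In type $*$, a leaf or link with $j>0$ free ramification points has weight greater than $j/2$.
\end{lemma}

\begin{proof}
For a leaf we have $t=-e$ in type $\infty$, and $t=e$ otherwise.
This gives:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc}
\text{type} & * & 4 & 0 & \infty\\ \hline
\text{weight} & \frac{(e-1)(e+2)}{2e} & \frac{c(-e)-2}{2e} & \frac{(e-2)(e+4)}{8e} & \frac{e-2}{2e}\\
j & e-1 & e-1 & \frac e2-1 & \frac e2-1
\end{array}
\]
Since $c(-1)=2$ and $c(-e)$ increases with $e$, the claims about leaves follow.

Let a link have incoming index $e$ and outgoing index $e'$.
Both edges have the same $k\geq1$.
In types $*$, $4$ and $0$ we have $Q\geq-1/2$, so both edges have positive weight.
In type $\infty$ the total weight is $k/e+k/e'$.
In type $*$ it is $k/e+k/e'+(e+e')/2$, while $j=e+e'$.
\end{proof}

\subsection{Examples}

Two kinds of covers of type $4$ will be responsible for all divergence.
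In both, we give the bubble a coordinate with the node at infinity and the marked point $4$ at zero.

\begin{example}
\label{ex:fixed}
Let $1\leq e_i\leq m_i$ with $\sum e_i\geq g+1$.
A general $(X,x_1,\dots,x_n)$ has $h^0(\sum e_ix_i)=\sum e_i-\gamma$, and a general function $F$ in this space has polar divisor $\sum e_ix_i$.
Map $X$ to the bubble by $F$.
At the $i$-th pole attach the point $z=0$ of a copy of $\PP^1$, and move the marking $x_i$ to $z=\infty$.
Map this copy to the main component by
\[
f=(2+z^{e_i}P_i(z))^2,
\]
where $P_i$ is a general polynomial of degree $m_i-e_i$.
At each of its other points over $4$, attach a copy of the bubble.

The data $(X,x_i,F)$ have $2\gamma+n+\sum e_i$ moduli, and the $i$-th rational component has $m_i-e_i$.
These are the respective numbers of free ramification points.
By Lemma \ref{lem:count} we obtain a point of $\Hbar$ over $(X,x_i)$.
All its leaves have $e=1$, so
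\[
2\kappa/\delta=\sum w(m_i,e_i)-3\gamma .
\]
\end{example}

\begin{example}
\label{ex:colliding}
Let all $m_i=1$, and put $e=2g-1\leq m$.
For general $(X,x)$, map $X$ to the bubble by a general function with polar divisor $ex$.
At $x$ attach the point $z=\infty$ of a copy of $\PP^1$ with general marked points $y_1,\dots,y_m$.
Map this copy to the main component by
\[
f=\left(2+\frac{P(z)}{(z-y_1)\cdots(z-y_m)}\right)^2,
\]
where $P$ is general of degree $m-e$.
Add copies of the bubble as before.
The rational component has $2m-e-1$ moduli and the same number of free ramification points, so Lemma \ref{lem:count} again gives a point of $\Hbar$.
\end{example}

\section{Hilbert--Schmidt norms}
\label{sec:norms}

\subsection{Fixed points}

\begin{lemma}
\label{lem:horizontal}
Suppose that $\sum w(m_i)>3\gamma$.
If the stable model of the central pointed source curve is smooth, then $\kappa>0$.
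\end{lemma}

\begin{proof}
Each branch at the root contains at most one marked point.
So every nonpolar vertex other than the root is a leaf or a link.

Suppose first that the root is polar.
Then every edge belongs to a leaf or a link.
In type $\infty$ we get $\kappa/\delta\geq\gamma$.
In the other types $U_0=V_0=0$, and the leaves and links are the components over the bubble.
The bubble contains at least one free branch point, and at least two in type $*$.
Lemma \ref{lem:weights} gives $\kappa>0$.

Suppose now that the root is not polar.
It has $n$ edges, the $i$-th of which leads to the component carrying $x_i$.
Let $e_i$ be their indices, and put $\Sigma=\sum w(m_i,e_i)>3\gamma$.
Discarding the other edges, whose total weight is nonnegative, we find:
\begin{align*}
\text{type }4:\quad&\kappa/\delta\geq(\Sigma-3\gamma)/2,\\
\text{type }0:\quad&\kappa/\delta\geq\sum\Big(\frac{m_i}{e_i}+\frac{e_i-2}{8}\Big)-\frac\gamma2\geq\frac{\Sigma-3\gamma}{6},\\
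\text{type }*:\quad&\kappa/\delta\geq\sum\Big(\frac{m_i}{e_i}+\frac{e_i-1}{2}\Big)-\gamma-1\geq\frac{\Sigma+n}{2}-\gamma-1,\\
\text{type }\infty:\quad&\kappa/\delta\geq\sum\Big(\frac{m_i}{e_i}-\frac12\Big).
\end{align*}
Here we used $c(e)\leq3e(e-2)/4$ and $c(e)\leq e(e-2)$.
The first three bounds are positive.
In the last, $e_i\leq2m_i$, because the component carrying $x_i$ has degree $2m_i$.
If equality held for all $i$, the bubble would contain no free branch point and would be unstable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HS}]
If $m=\sum m_i\leq3\gamma$, the theorem follows from Lemmas \ref{lem:w}(2) and \ref{lem:short}.
So let $m\geq3g-2$.
By generic smoothness, the fiber of $\Hbar$ over a general pointed curve is smooth and proper, and the boundary cuts out a normal crossings divisor on it.
Work in a chart of this fiber with boundary coordinates $t_j$ and other coordinates $z$.
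Let $\kappa_j$ be the order of $\sigma$ along $t_j=0$.
By Theorem \ref{thm:hodge}, the integrand of Theorem \ref{thm:trace} is
\[
G\cdot\prod_j|t_j|^{2\kappa_j}\Big|\frac{dt_j}{t_j}\Big|^2\,|dz|^2,
\]
where $G$ is bounded below by a positive constant and above by a polynomial in the $\log|t_j|$.
So the integral converges if and only if $\sigma$ has positive order along every boundary divisor.

If $\sum w(m_i)>3\gamma$, this holds by Lemma \ref{lem:horizontal}.
Otherwise Lemma \ref{lem:w}(3) and Example \ref{ex:fixed} give a divisor on which it fails.
\end{proof}

\subsection{Colliding points}

Now let all $m_i=1$, with $3g-2\leq m<p_g/2$.
Let $\Gamma\subset\Mbar_{g,m}$ be the divisor whose general point is a smooth curve with one rational tail carrying all the marked points.

\begin{lemma}
\label{lem:vertical}
Suppose that the central stable curve consists of $X$ and one rational tail carrying all the marked points, joined at a node of thickness $\ell$.
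Then
\[
2\kappa/\ell\geq2m-p_g .
\]
Equality holds exactly when the type is $4$, the root has a single edge of index $2g-1$, there are no links, and all leaves have index $1$.
\end{lemma}

\begin{proof}
The root carries no marked point, so it is not polar, and each of its neighbors carries a marked point.
Hence it has one neighbor, which is the rational tail of the stable curve.
The edge between them has $k=m$ and $\ell=\delta/e$.
All other edges belong to leaves and links.
Discarding them, we find:
\begin{align*}
\text{type }4:\quad&2\kappa/\ell\geq2m+c(e)-3\gamma e\geq2m-p_g,\\
\text{type }0:\quad&2\kappa/\ell\geq2m+e(e-2)/4-\gamma e\geq2m-p_g/3,\\
\text{type }*:\quad&2\kappa/\ell\geq2m+e(e-1)-2ge\geq2m-g(g+1),\\
\text{type }\infty:\quad&2\kappa/\ell\geq2m-e\geq0 .
\end{align*}
The last three bounds are strictly larger than $2m-p_g$.
The equality case follows from Lemmas \ref{lem:w}(1) and \ref{lem:weights}.
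\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:collide}]
The pointed curves $(X,ry_1,\dots,ry_m)$ form a disc in $\Mbar_{g,m}$ that meets $\Gamma$ transversally at a general point.
We first describe $\Hbar$ over this disc.
A local equation of $\Gamma$ pulls back to a unit times a monomial in the boundary coordinates.
By generic smoothness, every stratum of $\Hbar$ over our point of $\Gamma$ maps submersively to $\Gamma$ there.
So the part of $\Hbar$ over a small disc is smooth with normal crossings boundary, and it is covered by finitely many charts $(t_j,z)$ in which
\[
r=\prod_jt_j^{n_j},\qquad n_j\geq0 .
\]

Put $\lambda=m-p_g/2$, and let $\kappa_j$ be the order of $\sigma$ along $t_j=0$.
On the fiber over $r$, the integrand of Theorem \ref{thm:trace} is
\begin{equation}
\label{eq:fiber}
|r|^{2\lambda}\,G\cdot\prod_j|t_j|^{2(\kappa_j-\lambda n_j)}
\left|\frac{\bigwedge_jd\log t_j}{d\log r}\right|^2|dz|^2,
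\end{equation}
where $G$ is the Hodge factor.
Every exponent $\kappa_j-\lambda n_j$ is nonnegative.
For $n_j=0$ it is positive by Lemma \ref{lem:horizontal}, and for $n_j>0$ we apply Lemma \ref{lem:vertical}.
Call a branch \emph{extremal} if its exponent is zero.
Extremal branches exist by Example \ref{ex:colliding}.

We need two properties of them.
First, no two meet.
The node of the target belonging to an extremal branch separates $4$ and a fixed number of free branch points from $0$ and $\infty$.
Two such nodes on one stable tree would cut off nested sets of the same size, and so would coincide.
Second, the Prym varieties have finite monodromy around an extremal branch.
Indeed, all indices $e$ are odd, so the limiting double cover is branched at every node.
Its dual graph is therefore a tree.

We may thus assume that each chart has at most one extremal coordinate.
By Theorem \ref{thm:hodge}, $G$ is bounded by a polynomial in the logarithms of the nonextremal ones.
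On the fiber over $r$, solve for the extremal coordinate, or for any $t_j$ with $n_j>0$ if there is none.
The remaining boundary coordinates have positive exponents in \eqref{eq:fiber}, so the integral is $O(|r|^{2\lambda})$.
A chart at a general point of an extremal divisor contributes at least a positive multiple of $|r|^{2\lambda}$.
The factors $C_\eta$ are continuous and positive at $r=0$, and the theorem follows.
\end{proof}

\section{Eigenvalues}
\label{sec:eigenvalues}

In this section $g\geq3$.
By Theorem \ref{thm:compact} and Lemma \ref{lem:symmetric}, the orthogonal complement of the common kernel of the $H_x$ has an orthonormal basis $\psi_j$ with
\[
H_x\psi_j=\beta_j(x)\psi_j .
\]
Each $\beta_j$ is a nonzero real section of $|K_X|^{-1}$, and
$\|H_{x_1}\cdots H_{x_m}\|_2^2=\sum_j\prod_i\beta_j(x_i)^2$.

\subsection{The Liouville equation}

Hecke eigenvalues are related to projective structures with real monodromy \cite{EFK,Teschner}.
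That relation fixes each $\beta_j$ up to a scalar, and we need to know that the scalar does not depend on $j$.
For $\PP^1$ the normalization comes from asymptotics at the parabolic points \cite{EFK-P1}.
Here we obtain it from the collision of two Hecke modifications.

\begin{lemma}
\label{lem:cone}
For $\Phi\in C_c^\infty(\mathfrak{sl}_2(\C))$, the function
\[
J(\varepsilon)=\int_{\det A=-\varepsilon^2}\Phi(A)\,\Big|\frac{dA}{d\det A}\Big|^2
\]
is smooth, and $\partial\bar\partial J(0)=c_0\Phi(0)$ for a universal constant $c_0$.
\end{lemma}

\begin{proof}
Choosing an eigenline of $A$ with eigenvalue $\varepsilon$ resolves all the quadrics simultaneously, and the relative two-form is holomorphic on the resolution.
So $J$ is smooth, and $\Phi\mapsto\partial\bar\partial J(0)$ is a distribution.
If $\Phi$ vanishes near $0$, then $J$ is a smooth function of $\varepsilon^2$, and $\partial\bar\partial J(0)=0$.
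Replacing $\Phi(A)$ by $\Phi(sA)$ replaces $J(\varepsilon)$ by $|s|^{-2}J(s\varepsilon)$.
The distribution is therefore supported at the origin and invariant under dilations.
\end{proof}

\begin{theorem}
\label{thm:liouville}
The $\beta_j$ are smooth, and there is a constant $C>0$, independent of $j$, such that
\[
|\partial\beta_j|^2-\beta_j\,\partial\bar\partial\beta_j=C .
\]
\end{theorem}

\begin{proof}
Fix $x_0\in X$ and a coordinate near it.
On one component $B'$ of $B$, the general bundle has Segre invariant $g$ \cite{Lange-Narasimhan}.
A Hecke modification changes this invariant by one, so such a bundle stays stable after two modifications.
The stable bundles with automorphisms form a locus of dimension $g-1$.
Those within two modifications at $x_0$ of this locus have dimension at most $g+1<3g-3$.
So there is a dense open set $B''\subset B'$ all of whose one-step and two-step modifications at $x_0$ lie in $B$.

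Let $\psi\in C_c^\infty(B'')$.
For $x,y$ near $x_0$, the sequences of modifications that start in the support of $\psi$ form a compact set and stay in $B$.
Hence $H_x\psi$ and $H_yH_x\psi$ are smooth, compactly supported, and smooth in $x$ and $y$.
Since the Hecke operators exchange the components, $\psi_j$ does not vanish on $B'$.
Choosing $\psi$ with $\langle\psi,\psi_j\rangle\neq0$ shows that $\beta_j$ is smooth.

Fix $P=\PP(E)\in B'$.
The subsheaves of colength two in $E$ form a smooth variety, which maps to $\operatorname{Sym}^2X$.
This map is a submersion except along the curve of subsheaves $E(-x)$.
Near $E(-x)$ we can write the subsheaves as $(z-x-A)E$ with $A\in\mathfrak{gl}_2(\C)$ small, and the map is then the characteristic polynomial of $A$.
By Lemma \ref{lem:symmetric}, $\vartheta_2^2$ descends to this variety.
It extends without zeros across the exceptional curve, which has codimension three.

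Lemma \ref{lem:cone} and a partition of unity now give
\[
\partial_\varepsilon\bar\partial_\varepsilon\big|_{\varepsilon=0}\,
(H_{x+\varepsilon}H_{x-\varepsilon}\psi)(P)=c_0\,|h(P,x)|^{1/2}\,\psi(P).
\]
Here $h$ is the value of $\vartheta_2^2$ at $E(-x)$, in the trivialization given by the coordinate and the canonical volume element of $\End E_x$.
It is holomorphic, nowhere zero, and defined on the whole component of $\Bun$.
So it does not depend on $P$.
Pairing with $\psi_j$, we obtain
\[
|\partial\beta_j|^2-\beta_j\,\partial\bar\partial\beta_j=-\tfrac12c_0|h(x)|^{1/2}.
\]

The left side is a globally defined function on $X$, equal to $-\beta_j^2\,\partial\bar\partial\log|\beta_j|$ where $\beta_j\neq0$.
It is positive at a point where the hyperbolic norm of $\beta_j$ is maximal.
So it is positive everywhere and has harmonic logarithm, which makes it constant.
The right side does not depend on $j$.
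\end{proof}

\subsection{A uniform Lipschitz bound}

Uniformize $X$ by the unit disc $\mathbb D$, and regard each $\beta_j$ as a function on $\mathbb D$.
The developing map in the next proof is the one attached to a real projective structure, as in \cite{Faltings}.

\begin{lemma}
\label{lem:lipschitz}
Each $\beta_j$ is Lipschitz on $\mathbb D$ with constant $L=4\sqrt C$.
\end{lemma}

\begin{proof}
Put $\beta=\beta_j/\sqrt C$.
We show that $|\partial\beta|\leq2$.
On the zero set of $\beta$ we have $|\partial\beta|=1$.

Differentiating the equation of Theorem \ref{thm:liouville} gives $\partial^2\beta\,\bar\partial\beta=\beta\,\bar\partial\partial^2\beta$.
It follows that $T=\partial^2\beta/\beta$ extends smoothly across the zero set and is holomorphic.
So $\beta$ is a Hermitian form in two solutions of $y''=Ty$ with Wronskian $1$, and the equation says that this form has determinant $-1$.
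Let $O$ be a component of $\{\beta\neq0\}$.
We conclude that
\[
|\beta|=\frac{1-|F|^2}{|F'|}\quad\text{on }O
\]
for a locally injective holomorphic map $F:O\to\mathbb D$.

Thus $F$ is a local isometry from the metric $|dz|/|\beta|$ to the hyperbolic metric.
The former is complete on $O$.
Indeed, $\beta$ is smooth and vanishes on $\partial O\cap\mathbb D$, and $|\beta|/(1-|z|^2)$ is bounded because it descends to $X$.
So $F$ is a covering of $\mathbb D$, and hence a bijection.

Given $z\in O$, normalize $F$ so that $F(z)=0$, and let $\xi=F^{-1}$.
Then $|\beta(\xi(\zeta))|=(1-|\zeta|^2)|\xi'(\zeta)|$.
Therefore $|\partial\beta(z)|=|\xi''(0)|/2|\xi'(0)|$, which is at most $2$ by Bieberbach's inequality for univalent functions.
\end{proof}

\subsection{Counting eigenvalues}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Let $0\in\mathbb D$ lie over $x$.
Put $p=p_g$ and $m=3g-2$.
Since $g\geq3$, we have $2m+2<p$.
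Choose general $y_1,\dots,y_m\in\mathbb D$, and put
\[
b_j=|\beta_j(0)|,\qquad \Pi_j(r)=\prod_{i=1}^m\beta_j(ry_i)^2 .
\]
The genericity condition in Theorem \ref{thm:collide} involves the points only up to affine transformations of $\C$.
So the theorem applies to both $(y_1,\dots,y_m)$ and $(0,y_1,\dots,y_m)$.
For small $r>0$ it gives
\begin{equation}
\label{eq:moments}
\sum_j\Pi_j(r)\asymp r^{2m-p},\qquad\sum_jb_j^2\,\Pi_j(r)\asymp r^{2m+2-p}.
\end{equation}

If $b_j\geq2Lr$, then $\Pi_j(r)\geq(Lr)^{2m}$ by Lemma \ref{lem:lipschitz}.
The first estimate in \eqref{eq:moments} therefore gives $\mathbf n(r)=O(r^{-p})$.

For the lower bound, let $A\geq L+1$, and split the second sum in \eqref{eq:moments} into three parts.
The terms with $b_j<r/A$ contribute $O(A^{-2}r^{2m+2-p})$, by the first estimate.
The terms with $b_j>Ar$ satisfy $\Pi_j(r)\leq(2b_j)^{2m}$.
Summing over dyadic ranges of $b_j$ and using the upper bound on $\mathbf n$, we see that they contribute $O((Ar)^{2m+2-p})$.
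The implied constants do not depend on $A$.
So for a fixed large $A$, the terms with $r/A\leq b_j\leq Ar$ contribute at least a positive multiple of $r^{2m+2-p}$.
Each of them is at most $(2Ar)^{2m+2}$.
Hence $\mathbf n(r/A)$ is at least a positive multiple of $r^{-p}$.
\end{proof}

\appendix

\section{Degenerating families}
\label{sec:degenerations}

Let $C$ be a smooth projective curve.
Let $\calX\to\Delta$ be a family of nodal curves with a map to $C\times\Delta$ that is an isomorphism for $\tau\neq0$.
Its central dual graph is a tree with root $C$.
A node with equation $zz'=\tau^\ell$ has \emph{thickness} $\ell$, and we give its edge length $\ell$.
The minimal resolution of $\calX$ subdivides each edge into edges of length one.

\begin{definition}
Let $M$ be a line bundle on $C\times\Delta$, and let $\varphi$ be an integer-valued function on the vertices of the subdivided tree.
We write $M(\varphi)$ for the pullback of $M$ to the resolution, twisted by the vertical divisor with multiplicities $\varphi$.
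Its \emph{volume} is the integer defined by
\[
\det R\Gamma(M(\varphi))=\tau^{-\vol(M,\varphi)}\det R\Gamma(M).
\]
\end{definition}

For example, the relative canonical bundle is $K_C(\rho)$, where $\rho$ is the distance from the root.

\begin{lemma}
\label{lem:tree}
Let $\varphi_0$ be the value of $\varphi$ at the root, and let $s$ denote its slope on an edge, measured away from the root.
Then
\[
\vol(M,\varphi)=\chi(C,M)\,\varphi_0-\sum_{\rm edges}\ell\binom s2,\qquad\binom s2=\frac{s(s-1)}{2}.
\]
\end{lemma}

\begin{proof}
Adding $1$ to $\varphi$ multiplies the sheaf by $\tau^{-1}$, so we may assume $\varphi_0=0$.
The vertical divisor $Y$ defined by $\varphi$ is then exceptional over $C\times\Delta$.
Riemann--Roch gives $\vol(M,\varphi)=(Y^2-Y\cdot K)/2$, where $K$ is the relative canonical class.
Finally, $Y^2=-\sum\ell s^2$ and $Y\cdot K=-\sum\ell s$.
\end{proof}

The second fact is the standard estimate for the Hodge metric.
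It reflects the form of the period matrix, which is holomorphic up to terms linear in the $\log t_j$.

\begin{theorem}[\cite{Faltings-Chai,Schmid}]
\label{thm:hodge}
Consider a polarized family of abelian varieties on the complement of $t_1\cdots t_k=0$ in a polydisc, with unipotent monodromy.
Its bundle of holomorphic one-forms has a canonical extension.
The extension is compatible with pullback to discs that meet the complement.
For the Jacobians of a nodal family it is the direct image of the relative dualizing sheaf, and for Prym varieties it is the anti-invariant part of that direct image.
Near the origin, the Gram determinant $G$ of a frame of the extension satisfies
\[
A^{-1}\leq G\leq A\Big(1+\sum_j\big|\log|t_j|\big|\Big)^A
\]
for some $A>0$, where the sum is over the branches with nontrivial monodromy.
\end{theorem}

In general the monodromy becomes unipotent after taking roots of the $t_j$, and finite monodromy then becomes trivial.

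\end{document}
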